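\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\md}{\operatorname{md}}
\renewcommand{\epsilon}{\varepsilon}

\keywords{Lipschitz-volume rigidity, metric manifolds, Hausdorff measure, dilation}
\subjclass[2020]{Primary 53C23; Secondary 28A75, 28A78}

\title[Volume rigidity without a Lipschitz condition]{Volume rigidity for metric manifolds\\ without a Lipschitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
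We show that in the Lipschitz-volume rigidity theorem for metric $n$-manifolds the map need not be Lipschitz. It suffices that it is continuous and does not increase the Hausdorff measure of one dimension $s>0$. This holds for maps of non-zero degree exactly when $s\le n-1$, and for surjections exactly when $s\le 1$. No regularity is required of the metric on the domain. We also treat singular targets and area-nonincreasing Lipschitz maps.
\end{abstract}

\maketitle

\section{Introduction}

A $1$-Lipschitz surjection between closed Riemannian manifolds of the same dimension and volume is an isometry; see \cite[Appendix C]{BCG} and \cite[Section 9]{BI}. Marti extended this classical fact to non-smooth domains as follows.

\begin{theorem}[{\cite[Theorem 1.2]{Marti}}]\label{thm:marti}
Let $n\ge3$, let $M$ be a closed, oriented, connected Riemannian $n$-manifold, and let $X$ be a metric space homeomorphic to such a manifold. If $\Ha^n(X)=\Ha^n(M)$ and all porous subsets of $X$ are $\Ha^n$-null, then every $1$-Lipschitz map $X\to M$ of non-zero degree is an isometry.
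\end{theorem}

The linearly locally contractible case is due to Basso, Marti and Wenger \cite{BMW}. For surfaces, surjectivity suffices and no condition on porous sets is needed \cite{BMW,MN}. There are also versions for integral currents \cite{BCS,Zust} and for rectifiable and non-collapsed RCD spaces \cite{CS,LPQ}. All of these results assume that the map is $1$-Lipschitz. In other rigidity problems, such as Llarull's theorem \cite{Llarull}, it is enough that the map does not increase areas. We determine how far Theorem \ref{thm:marti} extends in this direction.

Throughout, $n\ge2$, and a \emph{metric $n$-manifold} is a metric space homeomorphic to a closed, connected topological $n$-manifold. Riemannian manifolds are also taken to be connected. For a real number $s>0$, we call a map $f\colon X\to Y$ \emph{$s$-short} if it is continuous and
\[
\Ha^s(f(K))\le\Ha^s(K)\qquad\text{for every compact }K\subset X.
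\]
We call $f$ \emph{volume-preserving} if $\Ha^n(f(K))=\Ha^n(K)$ for all compact $K$. A $1$-Lipschitz map is $s$-short for every $s$, whereas an $s$-short map need not be Lipschitz. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a closed Riemannian $n$-manifold and $X$ a metric $n$-manifold with $\Ha^n(X)\le\Ha^n(M)$. Let $f\colon X\to M$ be $s$-short, and suppose that either
\begin{itemize}
\item[(a)] $0<s\le1$ and $f$ is surjective, or
\item[(b)] $0<s\le n-1$ and $f$ has non-zero degree.
\end{itemize}
Then $f$ is a volume-preserving homeomorphism and $f^{-1}$ is $1$-Lipschitz.
\end{theorem}

Consequently, $f$ is an isometry in each of the following cases: $f$ is $1$-Lipschitz; $s\le1$ and $X$ is a length space; $X$ is Riemannian. The first case contains Theorem \ref{thm:marti}, without its assumptions on porosity, degree and orientation. In general $f$ need not be an isometry, as the identity map from the chordal sphere to the round sphere shows.

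The third case implies that a homeomorphism of closed Riemannian manifolds which preserves $\Ha^s$ for one $s\in(0,n-1]$ is an isometry. Compare the theorems of McMullen on homeomorphisms of $\R^n$ preserving $(n-1)$-volume and of Sch\"opf on $C^1$ maps, both discussed in \cite{Schopf}.

Both ranges of $s$ are optimal in every dimension, already for self-maps of the flat torus $\T^n=\R^n/\Z^n$.

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there exist
\begin{itemize}
\item[(a)] a null-homotopic surjection $\T^n\to\T^n$ that is $s$-short for all $s>1$;
\item[(b)] a homeomorphism $\T^n\to\T^n$ that is $s$-short for all $s>n-1$ and whose inverse is not Lipschitz.
\end{itemize}
\end{theorem}

Our proof also applies to singular targets. Let $D_s(f)\in[0,\infty]$ be the infimum of all $L>0$ such that $\Ha^s(f(K))\le L^s\Ha^s(K)$ for all compact $K$. Thus $D_s(f)\le\Lip(f)$. Following Li, Pasqualetto and Qian \cite{LPQ}, we say that $Y$ has the \emph{lip-to-Lip property} if every Lipschitz function on $Y$ whose pointwise Lipschitz constant is at most $1$ almost everywhere is $1$-Lipschitz. Riemannian manifolds have this property, and so do all essential length spaces in the sense of \cite{Zust}.

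\begin{theorem}\label{thm:targets}
Let $Y$ be a metric $n$-manifold that is Ahlfors $n$-regular and supports a $1$-Poincar\'e inequality.
\begin{enumerate}
\item Let $f\colon X\to Y$ be a continuous volume-preserving surjection from a metric $n$-manifold. Suppose that $D_1(f)<\infty$, or that $D_{n-1}(f)<\infty$ and $f$ has non-zero degree. Then $f$ is a homeomorphism and
\[
\Lip(f^{-1})\le C\,D_{n-1}(f)^{n-1}<\infty,
\]
where $C$ depends only on $Y$.
\item Suppose that $Y$ is $n$-rectifiable. Then Theorem \ref{thm:main} holds with $Y$ in place of $M$ if and only if $Y$ has the lip-to-Lip property.
\end{enumerate}
\end{theorem}

Both parts apply to all closed Lipschitz manifolds. By (1), every volume-preserving Lipschitz surjection $X\to Y$ is bi-Lipschitz; for the regularity of such maps compare \cite{MN,MR}.

For Lipschitz maps it is customary to test only $k$-dimensional surfaces, as in the definition of the $k$-dilation \cite{Guth}. In low dimensions this is enough.

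\begin{theorem}\label{thm:area}
Let $X$ and $M$ be as in Theorem \ref{thm:main} and let $k\in\{1,2,3\}$, $k<n$. Let $f\colon X\to M$ be a Lipschitz map of non-zero degree with $\Ha^k(f(K))\le\Ha^k(K)$ for all compact $k$-rectifiable sets $K$. Then $f$ is a volume-preserving homeomorphism and $f^{-1}$ is $1$-Lipschitz.
\end{theorem}

This theorem, and no other result here, uses the recent preprint of Lin, Liu and Xiong \cite{LLX} on the Busemann--Petty problem. Some restriction on $k$ is necessary. By Ball \cite{Ball}, for $n\ge10$ a centered cube with the volume of the Euclidean unit ball has smaller central hyperplane sections than that ball. If $X$ is $\T^n$ with the norm whose unit ball is this cube, then the identity map to the flat torus is a counterexample for $k=n-1$. So the unrectifiable test sets in Theorem \ref{thm:main} cannot be dispensed with. We do not determine all pairs $(k,n)$ for which Theorem \ref{thm:area} holds.

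\medskip

We outline the proof of Theorem \ref{thm:main}, which does not use currents. By constructing suitable Cantor sets we show that $D_s(f)$ is non-increasing in $s$, and that Eilenberg's coarea inequality holds for continuous functions $u$ with $D_1(u)<\infty$. The first fact makes $f$ volume-preserving. In case (a) the second fact produces a point of non-zero local degree: we start from a Lipschitz approximation of a chart of $X$ and replace its coordinates, one at a time, by functions that factor through $f$. It follows that $f$ has connected fibers. The relative isoperimetric inequality in the target then shows that $f^{-1}$ is Lipschitz. This step is modeled on Z\"ust's use \cite{Zust} of the $BV$ estimate for slices from \cite{AK}. Finally, another Cantor set shows that $f^{-1}$ is an infinitesimal isometry.

\section{Preliminaries}

We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, and $|A|$ for Lebesgue measure. The pointwise Lipschitz constant of a function $v$ is
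\[
\lip v(y)=\limsup_{y'\to y}\frac{|v(y')-v(y)|}{d(y',y)}.
\]
The theorems above do not depend on the normalization of $\Ha^s$. We define it by the sums $\sum(\diam A_i)^s$, with $0^0=1$. The inequality defining $D_s(f)$ extends to $\sigma$-compact sets.

\subsection{Degree and orientation}
We refer to \cite[Chapter VIII.4]{Dold}. If $F\colon U\to V$ is a continuous map between oriented $n$-manifolds and $F^{-1}(y)$ is compact, then the degree $\deg(F,U,y)$ is defined. It is invariant under homotopies during which the preimage of $y$ stays in a compact set, and it is locally constant in $y$ over any open set over which $F$ is proper. If $F^{-1}(y)$ is finite, it is the sum of the local degrees $\deg(F,x)$, $x\in F^{-1}(y)$. Local degrees multiply under composition. Without orientations they are defined up to sign.

A map between closed manifolds has \emph{non-zero degree} if its degree modulo $2$ is non-zero, or if both manifolds are orientable and its integer degree is non-zero. Such a map $f$ is surjective, and $\deg(f,x)\ne0$ whenever $\{x\}$ is a whole fiber.

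We use two facts from dimension theory \cite[Chapters IV and VII]{HW}. In a metric $n$-manifold, non-empty open sets have positive $\Ha^n$-measure, and a closed set of $\Ha^{n-1}$-measure zero does not disconnect any connected open set.

\subsection{Hausdorff measure and rectifiability}
We need Frostman's lemma with the sharp constant.

\begin{lemma}\label{lem:frostman}
Let $K$ be a compact metric space, $t\ge0$ and $0\le a<\Ha^t(K)$. There exist $\delta>0$ and a finite Borel measure $\nu$ on $K$ such that $\nu(K)>a$ and $\nu(S)\le(\diam S)^t$ for all Borel sets $S$ with $\diam S<\delta$.
\end{lemma}

\begin{proof}
The case $t=0$ is clear. For $t>0$ we may assume $\Ha^t(K)<\infty$ by Howroyd's theorem on subsets of finite measure \cite{Howroyd}. Fix $\theta>1$ with $\theta a<\Ha^t(K)$. Let $K_\delta$ be the set of $x\in K$ such that $\Ha^t(S)\le\theta(\diam S)^t$ whenever $x\in S\subset K$ and $\diam S<\delta$. By the upper density theorem \cite[2.10.18(3)]{Federer}, $\Ha^t(K_\delta)\to\Ha^t(K)$ as $\delta\to0$. Take $\nu=\theta^{-1}\Ha^t|_{K_\delta}$ with $\delta$ small.
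\end{proof}

\begin{lemma}\label{lem:hahn}
Let $\mu$ be a finite Borel measure on a compact metric space $K$, and suppose that $\mu(K)>c\,\Ha^t(K)$, where $c,t>0$. There is a compact set $E\subset K$ with $\mu(E)>0$ such that every Borel subset of $E$ of positive $\mu$-measure contains compact sets $A$ of arbitrarily small diameter with $\mu(A)>c\,(\diam A)^t$.
\end{lemma}

\begin{proof}
Choose $c'>c$ with $\mu(K)>c'\Ha^t(K)$. Let $E$ be a compact subset, of positive $\mu$-measure, of the positive set in a Hahn decomposition of $\mu-c'\Ha^t$. If $E'\subset E$ is compact and $\mu(E')>0$, then $\mu(E')>c\,\Ha^t(E')$. Hence $E'$ has arbitrarily fine covers by compact subsets $A_i$ with $c\sum(\diam A_i)^t<\mu(E')$. One of the $A_i$ is as required.
\end{proof}

A set of finite $\Ha^n$-measure in a complete metric space is \emph{$n$-rectifiable} if it has an \emph{atlas}: countably many bi-Lipschitz maps $\varphi_i$ from compact sets $K_i\subset\R^n$ onto disjoint subsets that cover almost all of it. We recall the results of Kirchheim \cite{Kirchheim}. A Lipschitz map $\varphi$ from a Borel set $K\subset\R^n$ to a metric space has a metric differential $\md\varphi_z$ at almost every $z$. This is a seminorm, and the area formula reads
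\[
\int_K J(\md\varphi_z)\,dz=\int\#\varphi^{-1}(y)\,d\Ha^n(y).
\]
Here $J(p)=2^n/|B_p|$, where $B_p$ is the closed unit ball of the seminorm $p$. Applying \cite[Lemma 4]{Kirchheim} to two maps and passing to density points gives the following.

\begin{lemma}\label{lem:kirchheim}
Let $\varphi,\psi$ be Lipschitz maps on a Borel set $K\subset\R^n$ whose metric differentials are norms almost everywhere, and let $\theta>1$. Almost all of $K$ is covered by countably many compact sets $K'\subset K$ of positive measure such that, for every $z\in K'$, the maps $\varphi|_{K'}$ and $\psi|_{K'}$ are $\theta$-bi-Lipschitz with respect to the norms $\md\varphi_z$ and $\md\psi_z$, respectively.
\end{lemma}

In particular, almost every $z\in K$ lies in such a set $K'$ for every $\theta>1$.

\subsection{Poincar\'e inequalities}
Let $Y$ be as in Theorem \ref{thm:targets}. The assumptions mean that there are $C,\Lambda\ge1$ such that
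\[
C^{-1}r^n\le\Ha^n(B)\le Cr^n,\qquad \int_B|v-v_B|\,d\Ha^n\le Cr\int_{B(y,\Lambda r)}\lip v\,d\Ha^n
\]
for all balls $B=B(y,r)$ with $r\le2\diam Y$ and all Lipschitz functions $v$. Here $v_B$ is the mean of $v$ on $B$. We put $B^*=\overline B(y,2\Lambda r)$ and let $C$ change from line to line. The following relative isoperimetric inequality is standard.

\begin{lemma}\label{lem:isop}
Let $S\subset Y$ be compact, and let $Y\setminus S$ be the disjoint union of open sets $V_0$ and $V_1$. For every ball $B$ as above,
\[
\min\{\Ha^n(B\cap V_0),\Ha^n(B\cap V_1)\}\le Cr\,\Ha^{n-1}(S\cap B^*).
\]
\end{lemma}

\begin{proof}
Assume that $a=\Ha^{n-1}(S\cap B^*)$ is finite. Cover $S$ by finitely many balls $B_i=B(y_i,r_i)$ with $r_i<\epsilon$, such that the sum of $r_i^{n-1}$ over those $i$ for which $B(y_i,3r_i)$ meets $B(y,\Lambda r)$ is at most $a+\epsilon$. The function
\[
v=\chi_{V_0}\cdot\min_i\min\{1,d(\cdot,B_i)/r_i\}
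\]
vanishes near $S$. So it is locally Lipschitz, hence Lipschitz. Since $\lip v\le\sum r_i^{-1}\chi_{B(y_i,3r_i)}$, we get $\int_B|v-v_B|\le Cr(a+\epsilon)$. Moreover, $v=\chi_{V_0}$ on $B$ outside a set of measure at most $C\epsilon(a+\epsilon)$. Let $\epsilon\to0$.
\end{proof}

The next argument is as in \cite{LPQ}; see also \cite{CS,Zust}.

\begin{lemma}\label{lem:liptolip}
Suppose that $Y$ has the lip-to-Lip property and an atlas $\{\varphi_i\}$. If $h\colon Y\to X$ is Lipschitz and $\md(h\circ\varphi_i)=\md\varphi_i$ almost everywhere for each $i$, then $h$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Let $x\in X$, $v=d(x,h(\cdot))$ and $\theta>1$. By Lemma \ref{lem:kirchheim}, almost all of $Y$ is covered by countably many compact sets $E$ on which $v$ is $\theta^2$-Lipschitz. At a density point $y$ of $E$, Ahlfors regularity gives $d(y',E)=o(d(y',y))$. Since $v$ is Lipschitz, $\lip v(y)\le\theta^2$. Thus $\lip v\le1$ almost everywhere, and $v$ is $1$-Lipschitz for every $x$.
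\end{proof}

\section{Maps that do not increase Hausdorff measure}

In this section $f\colon X\to Y$ is a continuous map between arbitrary compact metric spaces. The first lemma assembles small expanded pieces into a compact set whose Hausdorff measure is expanded. For $s>0$ and a measure $\sigma$ on $X$, let $[\sigma]_s$ be the least $\kappa$ such that $f_\#\sigma(S)\le\kappa(\diam S)^s$ for all Borel sets $S\subset Y$.

\begin{lemma}\label{lem:cantor}
Let $0<s<t$ and $\lambda>0$, and let $\mu\neq0$ be a finite Borel measure on $X$ with $[\mu]_t<\infty$. Call a compact set $A$ \emph{good} if $\mu(A)>0$ and the measure
\[
\sigma_A=\frac{(\lambda\diam A)^s}{\mu(A)}\,\mu|_A
\]
satisfies $[\sigma_A]_s\le1$. If every Borel set of positive $\mu$-measure contains good sets of arbitrarily small diameter, then $D_s(f)\ge\lambda$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a measure that is concentrated on a compact set $K$ and bounded by a multiple of $\mu$. Suppose that $[\sigma]_s\le\kappa$, where $\kappa\ge1$, and let $\epsilon>0$. We claim that there are finitely many good sets $A_i\subset K$ of diameter less than $\epsilon$ such that $\sigma'=\sum\sigma_{A_i}$ satisfies
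\begin{equation}\label{eq:step}
[\sigma']_s\le\kappa+\epsilon,\qquad \sigma(X)-\epsilon\le\sigma'(X)\le\sigma(X).
\end{equation}

Choose first $\delta>0$ and then $\eta>0$ such that
\[
10^t[\sigma]_t\,\delta^{t-s}\sigma(X)<\epsilon^2,\qquad \kappa(1+2\eta/\delta)^s\le\kappa+\epsilon.
\]
Partition $K$ into finitely many Borel sets $Q$ with $\diam f(Q)\le\eta$. Consider families of good sets of diameter less than $\epsilon$, each contained in some $Q$ and with repetitions allowed, such that $\tau=\sum\sigma_A$ satisfies
\begin{itemize}
\item[(i)] $\tau(Q)\le\sigma(Q)$ for every $Q$;
\item[(ii)] $f_\#\tau(S)\le(1+\epsilon)(\diam S)^s$ whenever $\diam S\le\delta$.
\end{itemize}
Since $\mu$ has no atoms, each $\sigma_A$ has positive mass, so these families are countable. By Zorn's lemma there is a maximal one, which we fix. For $\diam S>\delta$, (i) gives $f_\#\tau(S)\le\kappa(\diam S+2\eta)^s$. Together with (ii), this shows $[\tau]_s\le\kappa+\epsilon$.

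Consider the points $y$ such that $f_\#\tau(\overline B(y,r))>\epsilon r^s$ for some $0<r\le\delta$. By the $5r$-covering lemma they lie in a set $W=\bigcup\overline B(y_i,5r_i)$ with $r_i\le\delta$ and $\sum r_i^s\le\sigma(X)/\epsilon$. The choice of $\delta$ gives $f_\#\sigma(W)<\epsilon$.

Suppose that $\tau(Q)<\sigma(Q\setminus f^{-1}(W))$ for some $Q$. Then $Q\setminus f^{-1}(W)$ contains a good set $A$, of diameter less than $\epsilon$, so small that $\tau+\sigma_A$ satisfies (i). If $S$ meets $f(A)$ and $\diam S\le\delta$, then $f_\#\tau(S)\le\epsilon(\diam S)^s$, because $f(A)$ avoids $W$. So $\tau+\sigma_A$ also satisfies (ii), contrary to maximality. Summing over $Q$, we obtain $\tau(X)>\sigma(X)-\epsilon$. A large finite subfamily satisfies \eqref{eq:step}.

Now let $\sigma_0$ be a positive multiple of $\mu$ with $[\sigma_0]_s\le1$, and let $0<\epsilon<\sigma_0(X)$. Apply the claim repeatedly, with $2^{-j}\epsilon$ in step $j\ge1$. We obtain decreasing compact sets $K_j$, each the union of the good sets chosen in step $j$, and measures $\sigma_j$ on $K_j$ with $[\sigma_j]_s\le1+\epsilon$. Their masses decrease to some $m>0$. The set $K_\infty=\bigcap K_j$ satisfies $\Ha^s(K_\infty)\le\lambda^{-s}m$. A weak subsequential limit $\sigma_\infty$ is concentrated on $K_\infty$ and has mass $m$. Testing on open sets shows that $[\sigma_\infty]_s\le1+\epsilon$. Hence $\Ha^s(f(K_\infty))\ge m/(1+\epsilon)$, and $D_s(f)^s\ge\lambda^s/(1+\epsilon)$.
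\end{proof}

\begin{proposition}\label{prop:monotone}
If $0<s<t$, then $D_t(f)\le D_s(f)$.
\end{proposition}

\begin{proof}
Let $0<\lambda<D_t(f)$ and choose a compact set $K$ with $\Ha^t(f(K))>\lambda^t\Ha^t(K)$. Lemma \ref{lem:frostman} gives $\delta$ and a measure $\nu$ on $f(K)$ of mass greater than $\lambda^t\Ha^t(K)$. Using a Borel section of $f|_K$, write $\nu=f_\#\mu$ with $\mu$ a measure on $K$. Let $E$ be given by Lemma \ref{lem:hahn} with $c=\lambda^t$. If $A\subset E$ is compact, $\diam f(A)<\delta$ and $\mu(A)>r^t$, where $r=\lambda\diam A$, then
\[
f_\#\sigma_A(S)\le r^s\min\{1,(\diam S/r)^t\}\le(\diam S)^s.
\]
Thus Lemma \ref{lem:cantor} applies to $\mu|_E$ and gives $D_s(f)\ge\lambda$.
\end{proof}

We also need the corresponding equality case.

\begin{proposition}\label{prop:equality}
Let $f$ be a volume-preserving homeomorphism with Lipschitz inverse $h$, and suppose that $D_s(f)\le1$ for some $0<s<n$. If $K\subset\R^n$ is compact and $\varphi\colon K\to Y$ is bi-Lipschitz, then $\md(h\circ\varphi)=\md\varphi$ almost everywhere.
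\end{proposition}

\begin{proof}
Put $\psi=h\circ\varphi$. By the area formula, for almost every $z$ the seminorms $p=\md\varphi_z$ and $q=\md\psi_z$ are norms with $|B_p|=|B_q|$. Fix such a $z$ which, for every $\theta>1$, lies in a set $K'$ as in Lemma \ref{lem:kirchheim}. Suppose that $p\ne q$. We claim that there is $c<1$ such that
\begin{equation}\label{eq:isodiametric}
|S|\le c\,|B_q|\,\bigl(\tfrac12\diam_pS\bigr)^s\qquad\text{for all Borel sets }S\subset B_q.
\end{equation}
Indeed, write $\diam_pS=2a$. The isodiametric inequality in normed spaces gives $|S|\le a^n|B_p|$, so $|S|/(a^s|B_q|)\le\min\{a^{n-s},a^{-s}\}$. If this quotient tends to $1$ along a sequence of sets, then $a\to1$ and $|S|\to|B_q|$. It follows that $\diam_pB_q\le2$, that is, $B_q\subset B_p$. Since the volumes agree, $p=q$. This proves the claim.

Choose $\theta,\lambda>1$ with $c\lambda^s\theta^{2s+1}\le1$, and let $K'$ correspond to $\theta$. Let $\mu$ be the image under $\psi$ of Lebesgue measure on $K'$. Then $[\mu]_n<\infty$. Let $w$ be a density point of a compact set $K''\subset K'$, and put $A=\psi(K''\cap(w+rB_q))$. For small $r$ we have $\diam A\le2\theta r$ and $\mu(A)\ge\theta^{-1}r^n|B_q|$. By \eqref{eq:isodiametric},
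\[
f_\#\sigma_A(S)\le(2\lambda\theta r)^s\,\theta c\Bigl(\frac{\theta\diam S}{2r}\Bigr)^s\le(\diam S)^s
\]
for all Borel sets $S\subset Y$. Lemma \ref{lem:cantor} gives $D_s(f)\ge\lambda>1$, a contradiction.
\end{proof}

For Lipschitz functions the next result is Eilenberg's inequality \cite[2.10.25]{Federer}.

\begin{proposition}\label{prop:coarea}
Let $u\colon X\to\R$ be continuous with $D_1(u)\le L$, where $0<L<\infty$. For every integer $m\ge1$ and every $\sigma$-compact set $K\subset X$,
\[
\int_\R\Ha^{m-1}(K\cap u^{-1}(z))\,dz\le L\,\Ha^m(K).
\]
\end{proposition}

\begin{proof}
We may assume that $K$ is compact. Given $\delta>0$, consider the pairs $(z,\nu)$ where $z\in u(K)$ and $\nu$ is a measure on $K\cap u^{-1}(z)$ with $\nu(S)\le(\diam S)^{m-1}$ whenever $\diam S<\delta$. It suffices to test open sets $S$, so these pairs form a compact set for the weak topology. Hence the maximal mass $\phi_\delta(z)$ of such a $\nu$ is upper semicontinuous in $z$, and there is a Borel choice $z\mapsto\nu_z$ of maximizers \cite[Theorem 18.18]{Kechris}. By Lemma \ref{lem:frostman}, $\phi_\delta(z)$ increases to $\Ha^{m-1}(K\cap u^{-1}(z))$ as $\delta\to0$.

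Suppose that the inequality fails. Then for some $\delta>0$ and $\lambda>L$, the measure $\mu=\int\nu_z\,dz$ satisfies $\mu(K)>\lambda\Ha^m(K)$. It has no atoms. Let $E_0$ be given by Lemma \ref{lem:hahn}. For a Borel set $A$ put
\[
G(A)=\{z:\nu_z(A)>0\}\subset u(A).
\]
If $\diam A<\delta$, then $\mu(A)\le(\diam A)^{m-1}|G(A)|$. So every Borel subset of $E_0$ of positive $\mu$-measure contains arbitrarily small compact sets $A$ with
\begin{equation}\label{eq:G}
|G(A)|>\lambda\diam A.
\end{equation}

We construct decreasing compact sets $E_j$ with $|G(E_j)|>|G(E_0)|/2$. Given $E_{j-1}$, take a maximal family of compact sets $A_i\subset E_{j-1}$ of diameter less than $1/j$ that satisfy \eqref{eq:G} and have disjoint sets $G(A_i)$. The family is countable. By maximality, $E_{j-1}\setminus u^{-1}(\bigcup G(A_i))$ is $\mu$-null, so the $G(A_i)$ cover almost all of $G(E_{j-1})$. Let $E_j$ be the union of a sufficiently large finite subfamily.

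Put $a=\lim|G(E_j)|>0$ and $E=\bigcap E_j$. Then $\lambda\Ha^1(E)\le a$ by \eqref{eq:G}, while $u(E)=\bigcap u(E_j)$ has measure at least $a$. This contradicts $D_1(u)<\lambda$.
\end{proof}

\section{Proof of the main theorem}

In the first three lemmas, $X$ and $Y$ are metric $n$-manifolds of finite $\Ha^n$-measure and $f\colon X\to Y$ is a continuous volume-preserving surjection. Let $N\subset X$ be the union of all fibers with more than one point. Put $X_1=X\setminus N$ and $Y_1=f(X_1)$. We start with a standard observation; compare \cite[Lemma 3.1]{Marti}.

\begin{lemma}\label{lem:injective}
The set $N$ is $\sigma$-compact. The sets $X_1$ and $Y_1$ have full measure and are dense, and $h=f^{-1}\colon Y_1\to X_1$ is continuous.
\end{lemma}

\begin{proof}
The set $N$ is a countable union of sets $K\cap f^{-1}(f(K'))$ with $K,K'$ compact and disjoint. The measure of such a set is
\[
\Ha^n(f(K)\cap f(K'))=\Ha^n(K)+\Ha^n(K')-\Ha^n(K\cup K')=0.
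\]
Hence $N$ and $f(N)$ are null and have empty interior. Continuity of $h$ follows from compactness of $X$.
\end{proof}

The next lemma takes the place of the assumption on the degree.

\begin{lemma}\label{lem:degree}
If $D_1(f)<\infty$, then $\deg(f,x)\ne0$ for some $x\in X_1$.
\end{lemma}

\begin{proof}
Call a continuous map $F=(u_1,\dots,u_n)\colon X\to\R^n$ \emph{essential} if $D_1(u_i)<\infty$ for all $i$ and $\deg(F,U,z)\ne0$ for some oriented open set $U\subset X$ and some $z\notin F(\partial U)$. Such maps exist: extend a chart from a closed coordinate ball continuously to $X$, and approximate it uniformly by a Lipschitz map.

Let $F$ be essential and put $Z_k=\{u_1=z_1,\dots,u_k=z_k\}$. By Proposition \ref{prop:coarea}, we can perturb $z_1,\dots,z_n$ in turn, without changing the degree, so that
\[
\Ha^{n-k}(Z_k)<\infty\quad\text{and}\quad\Ha^{n-k}(Z_k\cap N)=0\qquad\text{for }k=1,\dots,n.
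\]
Then $Z_n$ is a finite subset of $X_1$, and $\deg(F,x)\ne0$ for some $x\in Z_n\cap U$.

We now replace $u_n$ by a function that factors through $f$. The compact sets $Z^\pm=Z_{n-1}\cap\{\pm(u_n-z_n)\ge0\}$ both contain $x$. Define a Lipschitz function on $Y$ by
\[
\psi=d(\cdot,f(Z^-))-d(\cdot,f(Z^+)).
\]
Then $\pm\psi\circ f\ge0$ on $Z^\pm$. Let $T$ be the zero set of $\psi\circ f$ in $Z_{n-1}$. A point of $Z_{n-1}$ lies in $T$ exactly when its image lies in $f(Z^+)\cap f(Z^-)$. Therefore
\[
Z_n\subset T\subset Z_n\cup(Z_{n-1}\cap N),
\]
and $\Ha^1(T)=0$. So almost no sphere around $x$ meets $T$. Choose a ball $W$ around $x$ with $\overline W\subset U$, $\overline W\cap Z_n=\{x\}$ and $\partial W\cap T=\emptyset$. On $\partial W\cap Z_{n-1}$ the functions $u_n-z_n$ and $\psi\circ f$ are non-zero and have the same sign. Hence the linear homotopy from $F$ to
\[
F'=(u_1,\dots,u_{n-1},z_n+\psi\circ f)
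\]
omits $z$ on $\partial W$, and $\deg(F',W,z)=\deg(F,x)\ne0$. Since $D_1(\psi\circ f)\le2D_1(f)$, the map $F'$ is essential.

Treating each coordinate in this way, we obtain an essential map $F=\Psi\circ f$ with $\Psi\colon Y\to\R^n$ Lipschitz. Choose $z$ and $x\in X_1$ for this map as above. Since $f$ is surjective, $\Psi^{-1}(z)=f(Z_n)$ is finite. Thus
$0\ne\deg(F,x)=\deg(\Psi,f(x))\deg(f,x)$.
\end{proof}

\begin{lemma}\label{lem:fibers}
If $D_{n-1}(f)<\infty$ and $\deg(f,x)\ne0$ for some $x\in X_1$, then every fiber of $f$ is connected.
\end{lemma}

\begin{proof}
Let $Z\subset Y$ be the closed set of points whose fiber has no orientable open neighborhood. We first show that $\Ha^{n-1}(Z)=0$. A totally disconnected compact set is covered by finitely many disjoint open sets of small diameter, and so has an orientable neighborhood. Hence each fiber over $Z$ contains a non-degenerate continuum, which lies in $N$. Let $(x_i)$ be dense in $X$. By Proposition \ref{prop:coarea}, for each $i$ there is a countable dense set of radii $r$ for which $N\cap\{d(x_i,\cdot)=r\}$ is $\Ha^{n-1}$-null. Every non-degenerate continuum meets one of these spheres. So $Z$ is covered by the images of countably many $\sigma$-compact $\Ha^{n-1}$-null sets, and $\Ha^{n-1}(Z)=0$.

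Let $V\subset Y$ be open and connected, and let $U$ be open and closed in $f^{-1}(V)$. For $y\in V\cap Y_1$ put $\iota_U(y)=|\deg(f,h(y))|$ if $h(y)\in U$, and $\iota_U(y)=0$ otherwise. Every point of $V\setminus Z$ lies in a coordinate ball $V'\subset V$ with $f^{-1}(V')$ orientable. On $V'\cap Y_1$, the function $\iota_U$ equals the absolute value of the degree of the proper map $U\cap f^{-1}(V')\to V'$. Since $V\setminus Z$ is connected and contains $V\cap Y_1$ as a dense subset, $\iota_U$ is constant.

Taking $V=Y$ and $U=X$ shows that $\deg(f,x)\ne0$ for all $x\in X_1$. If a fiber $f^{-1}(y)$ were disconnected, then $y$ would have a connected open neighborhood $V$ whose preimage is the disjoint union of non-empty open sets $U$ and $U'$. Both meet $X_1$, so $\iota_U$ would not be constant.
\end{proof}

We can now prove the rigidity theorems.

\begin{proof}[Proof of Theorem \ref{thm:targets}(1)]
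By Proposition \ref{prop:monotone}, $L=D_{n-1}(f)$ satisfies $1\le L<\infty$ in both cases. By Lemmas \ref{lem:degree} and \ref{lem:fibers}, the fibers of $f$ are connected. Let $u\colon X\to\R$ be $1$-Lipschitz, and put $v=u\circ h$ on $Y_1$. For $t\in\R$, the complement of $S_t=f(\{u=t\})$ is then the disjoint union of the open sets $Y\setminus f(\{u\ge t\})$ and $Y\setminus f(\{u\le t\})$. They meet $Y_1$ in $\{v<t\}$ and $\{v>t\}$. For a ball $B$ of radius $r\le2\diam Y$, Lemma \ref{lem:isop} and Proposition \ref{prop:coarea} give
\begin{align*}
\int_B\int_B|v(y)-v(y')|\,d\Ha^n d\Ha^n
&=2\int_\R\Ha^n(B\cap\{v<t\})\,\Ha^n(B\cap\{v>t\})\,dt\\
&\le Cr\,\Ha^n(B)\int_\R\Ha^{n-1}(S_t\cap B^*)\,dt\\
&\le CL^{n-1}r\,\Ha^n(B)\,\Ha^n(f^{-1}(B^*)).
\end{align*}
Since $\Ha^n(f^{-1}(B^*))=\Ha^n(B^*)\le C\Ha^n(B)$, the mean oscillation of $v$ on $B$ is at most $CL^{n-1}r$.

Let $y,y'\in Y_1$ and $r=d(y,y')$. Compare the means of $v$ on $B(y,2r)$, $B(y,2^{-j}r)$ and $B(y',2^{-j}r)$, $j\ge0$. As $v$ is continuous on $Y_1$, summing the geometric series gives $|v(y)-v(y')|\le CL^{n-1}r$. With $u=d(x,\cdot)$ this yields
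\[
d(x,x')\le CL^{n-1}d(f(x),f(x'))
\]
for all $x,x'\in X_1$, and by density for all $x,x'\in X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:targets}(2)]
Let $Y$ be as in Theorem \ref{thm:targets}(2) with the lip-to-Lip property, for instance $Y=M$. Let $f\colon X\to Y$ satisfy the assumptions of Theorem \ref{thm:main}. Then $f$ is surjective, and by Proposition \ref{prop:monotone} it is $t$-short for all $t\ge s$. For compact $K\subset X$,
\[
\Ha^n(Y)\le\Ha^n(f(K))+\Ha^n(f(X\setminus K))\le\Ha^n(K)+\Ha^n(X\setminus K)\le\Ha^n(Y).
\]
So $f$ is volume-preserving. By Theorem \ref{thm:targets}(1) it is a homeomorphism with Lipschitz inverse. Proposition \ref{prop:equality} and Lemma \ref{lem:liptolip} show that the inverse is $1$-Lipschitz.

We check the consequences stated after Theorem \ref{thm:main}. If $s\le1$, then $d(f(x),f(x'))\le\Ha^1(f(\gamma))\le\Ha^1(\gamma)$ for the trace $\gamma$ of any curve from $x$ to $x'$. So $f$ is $1$-Lipschitz when $X$ is a length space. If $X$ is Riemannian, apply the theorem to $f^{-1}$.

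Conversely, suppose that $v\colon Y\to\R$ is Lipschitz with $\lip v\le1$ almost everywhere, but is not $1$-Lipschitz. Let $X$ be $Y$ with the bi-Lipschitz equivalent metric
\[
d'(y,y')=\max\{d(y,y'),|v(y)-v(y')|\}.
\]
For $\theta>1$, the sets $\{y:d'(y,\cdot)\le\theta d(y,\cdot)\text{ on }B(y,1/j)\}$ increase to a set of full measure. Hence $\Ha^n(X)\le\theta^n\Ha^n(Y)$ for every $\theta>1$. The identity $X\to Y$ thus satisfies the assumptions of Theorem \ref{thm:main}, but its inverse is not $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
We use the affirmative answer to the Busemann--Petty problem for $k\le3$, which is trivial for $k=1$ and is proved in \cite{LLX} for $k=2,3$: if origin-symmetric convex bodies $A,A'\subset\R^n$ satisfy $|A\cap V|\le|A'\cap V|$ for all $k$-dimensional subspaces $V$, then $|A|\le|A'|$.

When $A'$ is an ellipsoid, equality forces $A=A'$. To see this, assume that $A'$ is the unit ball, $|A|=|A'|$ and $A\ne A'$. Let $\rho$ be the radial function of $A$. By Jensen's inequality the mean of $\rho^k$ is less than $1$, so there is a smooth even function $\phi\ge\rho^k-1$ on the sphere with negative mean. For small $\epsilon>0$, the body $A_\epsilon$ with radial function $(1+\epsilon\phi)^{1/k}$ is convex and $|A_\epsilon|<|A|$. This is impossible, because
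\[
|A_\epsilon\cap V|\ge(1-\epsilon)|A'\cap V|+\epsilon|A\cap V|\ge|A\cap V|.
\]

Let $\{\varphi_i\}$ be an atlas of the rectifiable part of $X$, and let $E$ be the union of the images. We show that $f(E)$ has full measure, following \cite[Lemma 3.2]{Marti}. If $S\subset M\setminus f(E)$ is compact, then $P=f^{-1}(S)$ is compact and purely $n$-unrectifiable. Apply Bate's perturbation theorem \cite{Bate}, in the form of \cite[Theorem 2.3]{Marti}, and compose with a neighborhood retraction onto $M$. For each small $\epsilon>0$ this gives a map $g\colon X\to M$ homotopic to $f$, with Lipschitz constant bounded independently of $\epsilon$, such that $\Ha^n(g(P))\le\epsilon$ and $g=f$ outside the $\epsilon$-neighborhood $U_\epsilon$ of $P$. As $g$ is surjective, $S\subset g(U_\epsilon)$. Hence
$\Ha^n(S)\le\epsilon+\Lip(g)^n\Ha^n(U_\epsilon\setminus P)\to0$.

Write $q=\md(\varphi_i)_z$ and $p=\md(f\circ\varphi_i)_z$. For almost every $z$ at which $p$ is a norm, $B_p$ is an ellipsoid and Lemma \ref{lem:kirchheim} provides a set $K'$ for each $\theta>1$. Every $k$-dimensional subspace $V$ has a translate that meets $K'$ in positive $k$-measure. Applying the hypothesis to the image of this slice gives $|B_q\cap V|\le\theta^{2k}|B_p\cap V|$. Let $\theta\to1$. It follows that almost everywhere $J(p)\le J(q)$, with equality only if $p=q$. By the area formula,
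\[
\Ha^n(M)=\Ha^n(f(E))\le\sum_i\int J(p)\le\sum_i\int J(q)=\Ha^n(E)\le\Ha^n(X)\le\Ha^n(M).
\]
Thus $X\setminus E$ is null, $p=q$ almost everywhere, and $f$ is volume-preserving. Theorem \ref{thm:targets}(1) shows that $f$ is bi-Lipschitz. Lemma \ref{lem:liptolip}, applied to the atlas $\{f\circ\varphi_i\}$, completes the proof.
\end{proof}

\section{Counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $c\colon\R/\Z\to\R$ be continuous, non-constant, and locally constant outside a Cantor set $Z$ of Hausdorff dimension zero. The homeomorphism $f(x)=(x_1+c(x_n),x_2,\dots,x_n)$ preserves $\T^{n-1}\times Z$, which has dimension $n-1$. It is a translation on each component of the complement. So $f$ is $s$-short for $s>n-1$. Its inverse is not Lipschitz, because $c$ is not.
\end{proof}

For part (a) we build a map that is $1$-Lipschitz on countably many Cantor sets and sends everything else to a set of dimension at most one. The idea of sending the complement of a Cantor set to curves is familiar from Kaufman's example \cite{Kaufman}. Here the volumes must also match exactly, and we use the following fact. Let $W,O\subset\R^n$ be open with $W$ bounded, let $K\subset O$ be compact, and let $|K\cap W|<a<|O\cap W|$. Then there is an open set $O'$ with
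\begin{equation}\label{eq:interpolate}
K\subset O'\Subset O,\qquad|\partial O'|=0,\qquad|O'\cap W|=a.
\end{equation}
Indeed, cover $K$ closely by finitely many balls, add finitely many balls until the measure exceeds $a$, and shrink the added balls continuously.

An \emph{$m$-cube} is a closed dyadic cube of side $2^{-m}$, and an \emph{$m$-vertex} is a point of $2^{-m}\Z^n$. An \emph{$m$-block} $(P,\Omega,g)$ consists of a connected finite union $P$ of $m$-cubes, a bounded open set $\Omega\subset\R^n$ with $|\Omega|=|P|$, and a continuous map $g\colon\overline\Omega\to P$ that sends $\partial\Omega$ to $m$-vertices.

Given $m'\ge m+2$, we divide $P$ into links and bodies. A \emph{link} is an $m'$-cube in $P$ that meets a one-dimensional edge of an $m$-cube. Each $m$-cube in $P$ contains one \emph{body}, the union of its $m'$-cubes that are not links. Every body is connected and contains a vertex of a link. The union of the links is connected and contains all $m$-vertices of $P$. An $m$-cube contains at most $n2^{n-1}2^{m'-m}$ links.

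\begin{lemma}\label{lem:refine}
Let $(P,\Omega,g)$ be an $m$-block. For each body $Q$ let $\Omega_Q\Subset\Omega$ be open with $|\Omega_Q|=|\overline{\Omega_Q}|=|Q|$, and suppose that these sets have disjoint closures. Then there are open sets $\Omega_Q\subset\Omega$ for the links $Q$, and a continuous map $g'\colon\overline\Omega\to P$ equal to $g$ on $\partial\Omega$, with the following properties. All the sets $\Omega_Q$ are disjoint, each $(Q,\Omega_Q,g')$ is an $m'$-block, and $g'$ sends $\overline\Omega\setminus\bigcup\Omega_Q$ to $m'$-vertices.
\end{lemma}

\begin{proof}
For a body $Q$, let $g'$ be constant on $\overline{\Omega_Q}$, with value a point of $Q$ that is a vertex of a link. Let $W$ be $\Omega$ minus these closures. Then $g'$ is prescribed on $\partial W$, with values among the vertices of the links.

Choose a path $\gamma\colon[0,J]\to P$ and links $L_1,\dots,L_J$ such that each $\gamma(j)$, $j\in\{0,\dots,J\}$, is an $m'$-vertex and $\gamma([j-1,j])\subset L_j$. We require that every link occurs among the $L_j$, and every vertex of a link among $\gamma(0),\dots,\gamma(J-1)$. Choose $a_j>0$ with $\sum_{L_j=L}a_j=|L|$ for every link $L$, so that $\sum a_j=|W|$. Partition $\partial W$ into compact, possibly empty, sets $S_1,\dots,S_J$ with $g'=\gamma(j-1)$ on $S_j$.

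Put $O_0=\emptyset$ and $O_J=\R^n$. For $0<j<J$, use \eqref{eq:interpolate} to choose open sets $O_j$ with null boundary such that
\[
\overline{O_{j-1}}\cup S_j\subset O_j\Subset\R^n\setminus\bigcup_{i>j}S_i,\qquad|O_j\cap W|=a_1+\dots+a_j.
\]
Let $\phi_j\colon\R^n\to[0,1]$ be continuous, equal to $0$ on $\overline{O_{j-1}}\cup S_j$ and to $1$ outside $O_j$. Then $\phi=\sum_{j=1}^J\phi_j$ equals $j-1+\phi_j$ on $O_j\setminus O_{j-1}$. In particular, $\phi=j-1$ on $\partial O_{j-1}\cup S_j$. The lemma follows with
\[
g'=\gamma\circ\phi\ \text{ on }\overline W,\qquad\Omega_L=\bigcup_{L_j=L}(W\cap O_j)\setminus\overline{O_{j-1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:block}
Let $(D,\Omega,g)$ be an $m_0$-block in which $D$ is a single $m_0$-cube, and let $0<\epsilon<1$. There are a continuous map $\tilde g\colon\overline\Omega\to D$ equal to $g$ on $\partial\Omega$, a compact set $C\subset\Omega$, and countably many blocks $(D_i,\Omega_i,\tilde g)$, with single cubes $D_i\subset D$ and disjoint sets $\Omega_i\subset\Omega\setminus C$, such that
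\begin{enumerate}
\item $\tilde g|_C$ is locally $1$-Lipschitz;
\item $\tilde g$ takes countably many values outside $C\cup\bigcup\Omega_i$;
\item $D=\tilde g(C)\cup\bigcup D_i$;
\item $\sum(\diam D_i)^{1+\epsilon}<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a rapidly increasing sequence $m_0<m_1<\cdots$. Dividing $D$ with $m'=m_1$ gives the links and the body of generation $1$. Dividing all bodies of generation $k$ with $m=m_k$ and $m'=m_{k+1}$ gives generation $k+1$. The $D_i$ are the links of all generations. The number of links of generation $k$ is at most $2^{m_k}$ times a constant depending on $n$, $m_0$ and $m_{k-1}$. So (4) holds if the sequence increases fast enough. Let $\lambda_k\in(0,1)$ be the fraction of the volume of a divided $m_{k-1}$-cube that is occupied by links. Let $\mathcal D_k$ be the set of $m_k$-cubes in the bodies of generation $k$.

\emph{The Cantor set.} Once $m_1$ is fixed, choose $\theta_1>1$ with $\theta_1^n(1-\lambda_1)<1$. The cubes in $\mathcal D_2$ have total volume less than $(1-\lambda_1)|\Omega|$. If $m_2$ is large, we can therefore assign to them distinct closed cubes inside $\Omega$ from the grid of mesh $\theta_12^{-m_2}$. Fix the remaining $m_k$, and choose $\theta_1>\theta_2>\dots>1$ with $\theta_k^n(1-\lambda_k)<1$.

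For $k\ge2$ and $R\in\mathcal D_k$ we define an open cube $\hat R$ of side $\theta_k2^{-m_k}$, parallel to the axes. For $k=2$ it is concentric with the grid cube assigned to $R$. If $R'\in\mathcal D_{k+1}$ lies in $R\in\mathcal D_k$, then $\hat R'$ is concentric with the image of $R'$ under the positive homothety from $R$ onto the closure of $\hat R$. Thus $\hat R'\Subset\hat R$, and the cubes of one generation have disjoint closures. The set
\[
C=\bigcap_{k\ge2}\bigcup_{R\in\mathcal D_k}\hat R
\]
is compact and meets every $\hat R$.

\emph{The map.} For a body $Q$ of generation $k\ge2$, let $\hat Q$ be the union of the $\hat R$ with $R\in\mathcal D_k$ and $R\subset Q$. For the body of generation $1$ put $\hat Q=\Omega$. In both cases $|\hat Q|>|Q|$. The closures of the sets $\hat Q'$, for the bodies $Q'\subset Q$ of generation $k+1$, form a compact subset of $\hat Q$ of volume $\theta_{k+1}^n(1-\lambda_{k+1})|Q|<|Q|$. By \eqref{eq:interpolate} it lies in an open set $\Omega_Q\Subset\hat Q$ with null boundary and $|\Omega_Q|=|Q|$.

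With these sets, apply Lemma \ref{lem:refine} to $D$ and then to the bodies, generation by generation. Once a block $(Q,\Omega_Q,\cdot)$ has been created, all later maps send $\Omega_Q$ into $Q$, and only the domains of bodies are modified further. Hence the maps converge uniformly to a map $\tilde g$. Put $\Omega_i=\Omega_{D_i}$. A point outside $\bigcup\Omega_i$ is either sent to a dyadic vertex or lies in $\Omega_Q$ for bodies $Q$ of all generations. The points of the second kind are exactly those of $C$. This proves (2). Moreover, $\tilde g(C\cap\hat R)\subset R$ for all $R\in\mathcal D_k$, $k\ge2$. A point of $D$ outside all links lies in a cube of each $\mathcal D_k$, and hence in the compact set $\tilde g(C)$. This proves (3).

For (1), let $x,x'\in C$ lie in the nested cubes $\hat R_k$ and $\hat R_k'$, where $R_2=R_2'$. The distance from $\hat R_{k+1}$ to a face of $\hat R_k$ is at least the distance from $R_{k+1}$ to the corresponding face of $R_k$. By summation, the distance from $x$ to a face of $\hat R_k$ is at least the distance from $\tilde g(x)$ to the corresponding face of $R_k$, and likewise for $x'$. Suppose that $\tilde g(x)$ and $\tilde g(x')$ differ in the $l$th coordinate. Take the first $k$ for which $R_k$ and $R_k'$ have different projections to the $l$th axis. The projections of $\hat R_k$ and $\hat R_k'$ lie in the same order and are at least as far apart. Hence $|\tilde g(x)_l-\tilde g(x')_l|\le|x_l-x'_l|$, which proves (1).
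\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Start with the block $([0,1]^n,(0,1)^n,0)$. In step $j\ge1$, apply Lemma \ref{lem:block} to every block produced in the previous step, with parameters $\epsilon$ whose sum is at most $2^{-j}$. The modifications take place in disjoint open sets and their sizes tend to zero, so the resulting map $f_j$ is continuous. The cubes produced in step $j$ satisfy
\begin{equation}\label{eq:small}
\sum_i(\diam D_i)^{1+2^{-j}}\le2^{-j}.
\end{equation}
Therefore the $f_j$ converge uniformly to a map $f\colon[0,1]^n\to[0,1]^n$. It vanishes on the boundary and satisfies $f(\Omega_i)\subset D_i$ for every block. By (3) its image is dense, so it is surjective.

The domain is the union of three sets: countably many compact sets on which $f$ is $1$-Lipschitz, a set with countable image, and the set of points that lie in a block of every step. By \eqref{eq:small}, the image of the last set has Hausdorff dimension at most $1$. Thus $f$ is $s$-short for all $s>1$. Being constant on the boundary, it induces a surjection $\T^n\to[0,1]^n\to\T^n$ with the same property. This map is null-homotopic because it factors through the cube.
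\end{proof}

\end{document}
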